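\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\iso{\buildrel \sim\over\to}
\def\GA{{\mathfrak{A}}}
\def\GS{{\mathfrak{S}}}
\def\Gg{{\mathfrak{g}}}
\def\Gsl{{\mathfrak{sl}}}
\def\CB{{\mathcal{B}}}
\def\CV{{\mathcal{V}}}
\def\BQ{{\mathbf{Q}}}
\def\BZ{{\mathbf{Z}}}
\def\idun{\mathbf{1}}
\def\eps{\varepsilon}
\def\opp{{\operatorname{opp}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of control by $K_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rouquier's theorem that a quiver Hecke action on
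biadjoint endofunctors of an abelian category of finite length is a
$2$-representation as soon as the Kac-Moody relations hold on $K_0$.
The case of $\Gsl_2$, due to Chuang and Rouquier, is proved along the way,
without minimal categorifications.
\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

A $2$-representation of a Kac-Moody algebra $\Gg$ is given by adjoint pairs of
functors $(E_s,F_s)$ and an action of quiver Hecke algebras on products of the
$E_s$'s, subject to one more axiom. Certain explicit maps $\rho_{s,\lambda}$
and $\sigma_{st}$, which lift the relations $[e_s,f_s]=h_s$ and $[e_s,f_t]=0$,
must be invertible. That axiom is the hard one to verify.
Rouquier's ``control by $K_0$'' \cite[Theorem 5.27]{Rou1} shows that it is
automatic for biadjoint functors on an abelian category of finite length,
provided they induce an integrable representation of $\Gg$ on the
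Grothendieck group.

\smallskip
The known proof has two parts. The invertibility of $\rho_{s,\lambda}$ is
\cite[Theorem 5.27]{ChRou}. It rests on the structure theory of
$\Gsl_2$-categorifications, which reduces the question to the minimal ones,
and on a Mackey decomposition for those. For $\sigma_{st}$, Rouquier
decomposes the products $E^mF^n$, constructs a canonical second adjunction
from symmetrizing forms, reduces to lowest weight objects through homotopy
categories, and computes the composition of $\sigma_{st}$ with a map going
the other way \cite[\S 4.2.2, \S 5.1--5.3]{Rou1}.

\smallskip
We prove the theorem (Theorem \ref{th:main}) without any of these
constructions. The only outside inputs are the finite-dimensional
representation theory of $\Gsl_2$ and the classical description of the nil
affine Hecke algebra as a matrix algebra. They are recalled in
\S \ref{se:prelim}. No inverse map is computed, and the second adjunction
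is used only to show that a $\Hom$-space vanishes.

\medskip
The argument has three steps. In \S \ref{se:generation}, a count of
composition factors shows that, for $L$ simple, $FEL$ is generated by the
images of $\sigma=\sigma_{ss}$ and of all the maps $Fx^a\circ\eta$. This
statement does not mention the weight of $L$, so it can be checked on any
object of which $L$ is a quotient.

In \S \ref{se:sl2}, we use that $\sigma$ commutes with $x$ up to a map that
factors through $L$. Together with the first step and its dual, this forces
$\sigma$ to be injective or surjective on $L$, and it describes the cokernel
or the kernel. The Grothendieck group decides between the two cases, and we
obtain the invertibility of $\rho_{s,\lambda}$.

In \S \ref{se:mixed}, we consider the cokernel $D$ of the map
$E_tE_sF_tM\to E_sM$ adjoint to $\sigma_{st}$. One braid relation shows that
$F_tD=0$. Another one turns this into the surjectivity of $\sigma_{st}$, which
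is all that is needed.

\medskip
Several ingredients come from earlier work. Lemma \ref{le:lowest} is a form of
the description of $\End(E^rM)$ in \cite[Proposition 5.20]{ChRou}. Testing
statements on the objects $E^rM$ with $FM=0$ is an idea of \cite{ChRou}, and
the duality of \S \ref{se:generation} is the Chevalley involution of
\cite[\S 4.2.1]{Rou1}. Identities (\ref{eq:rankone}) and (\ref{eq:slides}) are
standard in the graphical calculus (cf \cite{KhoLau,Br}). The computation in
Lemma \ref{le:cokernel} is related to the bubble slides of \cite{KhoLau}, and
its use of monic polynomials is in the spirit of Kang and Kashiwara
\cite{KaKa}. To our knowledge, the routes to invertibility through
Proposition \ref{pr:generation} and through the object $D$ are new.

Other work on the axioms starts from different hypotheses. Cautis and Lauda
\cite{CaLau} assume abstract commutation isomorphisms and a positivity
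condition on a grading. Brundan \cite{Br} assumes the invertibility and
derives the second adjunction. In type $A$, Brundan, Savage and Webster
\cite{BSW} replace the hypothesis on $K_0$ by an action of a Heisenberg
category. Variants of the theorem for other classes of categories are given in
\cite{Rou2,BrDa}; we do not discuss them here.

\section{Preliminaries}
\label{se:prelim}
\subsection{Notations and conventions}
Let $k$ be a commutative ring. Categories and functors are $k$-linear, and
$\otimes$ stands for $\otimes_\BZ$. We use the same symbol for a morphism of
functors and for its value on an object. Given an adjoint pair $(E,F)$ with
unit $\eta:\idun\to FE$ and counit $\eps:EF\to\idun$, the adjoint of
$g:M\to FN$ is denoted by $g^\flat=\eps\circ Eg:EM\to N$.

\smallskip
A {\em length category} is an abelian category whose objects have finite
length. Its Grothendieck group is free on the classes of simple objects. So,
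$[M]=0$ implies $M=0$, and an injection or a surjection between objects with
the same class is an isomorphism. By the five lemma, a morphism between exact
functors is invertible if it is invertible on simple objects.

\subsection{Representations of $\Gsl_2$}
Consider an integrable representation of $\Gsl_2(\BQ)$, that is, a direct sum
of finite-dimensional irreducible ones. The following facts about a weight
vector $v$ are read off from the irreducible representations.
\begin{itemize}
\item[(a)] If $v\not=0$ and $fv=0$, then $v$ has weight $-n$ for some
$n\ge 0$. We have $e^nv\not=0$, $e^{n+1}v=0$ and
$f^re^rv=r!\,n(n-1)\cdots(n-r+1)\,v$ for $0\le r\le n$.
\item[(b)] If $f^rv=0$, then $f^{r+1}ev=0$.
\item[(c)] If $v$ has weight $-d\le 0$ and $e^{d+1}v=0$, then $fv=0$.
\end{itemize}

\subsection{Nil affine Hecke algebras}
Let $H_n$ be the ring generated by commuting elements $X_1,\ldots,X_n$ and by
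$T_1,\ldots,T_{n-1}$, where the $T_i$'s satisfy the braid relations and
$$T_i^2=0,\quad T_iX_{i+1}-X_iT_i=1=X_{i+1}T_i-T_iX_i,\quad
T_iX_j=X_jT_i\text{ for }j\not=i,i+1.$$
It is a free $\BZ[X_1,\ldots,X_n]$-module with basis $\{T_w\}_{w\in\GS_n}$. The
ring $\Lambda_n$ of symmetric polynomials is central, and $H_n$ is isomorphic
to the $\Lambda_n$-algebra of $(n!\times n!)$-matrices over $\Lambda_n$
(cf \cite[Proposition 3.5]{Lau}). The usual monomial basis of polynomials over
symmetric polynomials gives a basis of $H_n$ over $\Lambda_n$:
$$\CB_n=\{X_1^{a_1}\cdots X_n^{a_n}T_w~|~0\le a_i\le n-i,\ w\in\GS_n\}.$$

\begin{lemma}
\label{le:independence}
Let $R$ be a ring and let $N$ be an object of an additive category with an
action of $R\otimes H_n$. If $\sum_{b\in\CB_n}r_b\otimes b$ acts by $0$ on $N$,
then every $r_b$ acts by $0$ on $N$.
\end{lemma}

\begin{proof}
The ring $R\otimes H_n$ is a matrix ring over $R\otimes\Lambda_n$. So, the
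annihilator of $N$ is generated by a two-sided ideal $J$ of
$R\otimes\Lambda_n$, and it equals $\bigoplus_{b\in\CB_n}Jb$.
\end{proof}

\begin{lemma}
\label{le:bimodule}
The $(H_r,H_r)$-bimodule $H_{r+1}$ is generated by the elements $X_{r+1}^a$ for
$a\ge 0$, together with $T_r$ if $r>0$.
\end{lemma}

\begin{proof}
Given $w\in\GS_{r+1}$, the element $T_w$ is in $H_r$ or in $H_rT_rH_r$. Since
$X_{r+1}$ commutes with $H_r$, the bimodule is generated by the elements
$X_{r+1}^a$ and $X_{r+1}^aT_r$. Finally,
$X_{r+1}^aT_r=T_rX_r^a+\sum_{i+j=a-1}X_{r+1}^iX_r^j$.
\end{proof}

\section{$2$-Representations}
\subsection{Setting}
\subsubsection{Definition}
\label{se:definition}
Let $\Gg$ be the Kac-Moody algebra of a root datum with weight lattice $X$,
simple roots $\{\alpha_s\}_{s\in I}$ and simple coroots
$\{\alpha_s^\vee\}_{s\in I}$. We put
$m_{st}=-\langle\alpha_s^\vee,\alpha_t\rangle$. We fix polynomials
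$Q_{st}\in k[u,v]$ with $Q_{ss}=0$ and $Q_{st}(u,v)=Q_{ts}(v,u)$. For
$s\not=t$, we require that $Q_{st}$ has degree $m_{st}$ in $u$, with leading
coefficient in $k^\times$. All specializations of the polynomials of
\cite[\S 3.2.3]{Rou1} are of this form.

\smallskip
Let $\CV=\bigoplus_{\lambda\in X}\CV_\lambda$ be an additive category.
Consider, for $s,t\in I$,
\begin{itemize}
\item an adjoint pair $(E_s,F_s)$ of endofunctors of $\CV$, with unit $\eta_s$
and counit $\eps_s$, such that $E_s(\CV_\lambda)\subset\CV_{\lambda+\alpha_s}$
and $F_s(\CV_\lambda)\subset\CV_{\lambda-\alpha_s}$
\item morphisms $x_s:E_s\to E_s$ and $\tau_{st}:E_sE_t\to E_tE_s$.
\end{itemize}
On a product $E_{s_n}\cdots E_{s_1}$, we write $X_i$ for the endomorphism
given by $x_{s_i}$ on the $i$-th factor from the right. We assume that the
quiver Hecke relations of \cite[\S 4.1.1]{Rou1} hold:
\begin{gather}
\label{eq:quadratic}
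\tau_{ts}\circ\tau_{st}=Q_{st}(X_2,X_1)\\
\label{eq:braid}
\begin{split}
\tau_{tu}E_s\circ E_t\tau_{su}\circ\tau_{st}E_u&-
E_u\tau_{st}\circ\tau_{su}E_t\circ E_s\tau_{tu}\\
&=\delta_{su}\frac{Q_{st}(X_3,X_2)-Q_{st}(X_1,X_2)}{X_3-X_1}
\end{split}\\
\label{eq:dots}
\tau_{st}\circ X_2-X_1\circ\tau_{st}=\delta_{st}=
X_2\circ\tau_{st}-\tau_{st}\circ X_1.
\end{gather}
In particular, $H_n$ acts on $E_s^n$, with $T_i$ acting by
$E_s^{n-i-1}\tau_{ss}E_s^{i-1}$.

\smallskip
Define $\sigma_{st}:E_sF_t\to F_tE_s$ by its adjoint
$$\sigma_{st}^\flat=E_s\eps_t\circ\tau_{ts}F_t:E_tE_sF_t\to E_s.$$
Given $\lambda\in X$ and $l=\langle\alpha_s^\vee,\lambda\rangle$, define a
morphism of functors on $\CV_\lambda$ by
$$\rho_{s,\lambda}=\begin{cases}
\bigl(\sigma_{ss},(\eps_s\circ x_s^aF_s)_{0\le a<l}\bigr):
E_sF_s\to F_sE_s\oplus\idun^{\oplus l} & \text{if }l\ge 0\\[2pt]
\bigl(\sigma_{ss},(F_sx_s^a\circ\eta_s)_{0\le a<-l}\bigr):
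E_sF_s\oplus\idun^{\oplus -l}\to F_sE_s & \text{if }l\le 0.
\end{cases}$$

\begin{defi}[{\cite[\S 5.1.1]{Rou1}}]
The data above is a {\em $2$-representation} of the $2$-category $\GA(\Gg)$ if
all the maps $\rho_{s,\lambda}$, and all the maps $\sigma_{st}$ with
$s\not=t$, are invertible. It is {\em integrable} if every object is killed by
a power of $E_s$ and by a power of $F_s$, for every $s$.
\end{defi}

\subsubsection{Assumptions}
\label{se:assumptions}
In the rest of the paper, we consider data as in \S \ref{se:definition} and we
assume that
\begin{itemize}
\item[(A1)] $\CV$ is a length category and the functors $E_s$ and $F_s$ are exact
\item[(A2)] $F_s$ is isomorphic to a left adjoint of $E_s$
\item[(A3)] the operators $e_s=[E_s]$ and $f_s=[F_s]$ make $\BQ\otimes K_0(\CV)$
an integrable representation of $\Gg$, in which $K_0(\CV_\lambda)$ has weight
$\lambda$.
\end{itemize}
Since only the zero object has class $0$, the functors $E_s$ and $F_s$ are
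locally nilpotent.

\subsection{The case of $\Gsl_2$}
\label{se:rank1}
We fix $s\in I$ and drop it from the notation. We say that the objects of
$\CV_\lambda$ have weight $\langle\alpha_s^\vee,\lambda\rangle$. We put
$A=xF\in\End(EF)$ and $B=Fx\in\End(FE)$. We have
\begin{gather}
\label{eq:rankone}
B\circ\sigma-\sigma\circ A=\eta\circ\eps\\
\label{eq:pitchfork}
F\tau\circ\eta E=\sigma E\circ E\eta.
\end{gather}
Indeed, the adjoint of the left side of (\ref{eq:rankone}) is
$E\eps\circ(X_2\tau-\tau X_1)F=E\eps$, and both sides of (\ref{eq:pitchfork})
have adjoint $\tau$.

\subsubsection{Generation}
\label{se:generation}
Let $\eta_r:\idun\to F^rE^r$ be the unit of the adjoint pair $(E^r,F^r)$.

\begin{lemma}
\label{le:lowest}
Let $M$ be a simple object with $FM=0$ and let $r\ge 0$. Then, $F^rE^rM$ is the
sum of the images of the maps $F^rh\circ\eta_r:M\to F^rE^rM$ for $h\in H_r$.
\end{lemma}

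\begin{proof}
Let $-n$ be the weight of $M$. By (a), we have $E^nM\not=0$ and we can assume
$r\le n$. The set $\CB=\CB_n\cap H_r$ has $r!\,n(n-1)\cdots(n-r+1)$ elements.
By (a) again, the source and the target of
$$(F^rb\circ\eta_r)_{b\in\CB}:M^{\oplus\CB}\to F^rE^rM$$
have the same class. So, it is enough to show that this map is injective.

If it is not, its kernel contains a copy of $M$. This gives elements
$p_b\in\End(M)$, not all zero, such that $\sum_b b\circ E^rp_b=0$ on $E^rM$.
Applying $E^{n-r}$, we see that $\sum_b p_b\otimes b$ acts by $0$ on $E^nM$.
Lemma \ref{le:independence} shows that $E^np_b=0$ for all $b$. One of the
$p_b$'s is invertible, hence $E^nM=0$, a contradiction.
\end{proof}

We define a subfunctor $U$ of $FE$ by
$$U(N)=\im\sigma+\sum_{a\ge 0}\im(B^a\eta)\subset FEN.$$

\begin{prop}
\label{pr:generation}
Given $L$ a simple object, we have $U(L)=FEL$.
\end{prop}

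\begin{proof}
Let $r$ be maximal such that $F^rL\not=0$ and let $M$ be a simple subobject of
$F^rL$. We have $FM=0$ and, by adjunction, $L$ is a quotient of $N=E^rM$.
Since $FE$ is exact, it is enough to show that $C=FEN/U(N)$ is zero.

Consider the set of $h\in H_{r+1}$ such that $Fh\circ\eta:N\to FEN$ has image
in $U(N)$. It is an $(H_r,H_r)$-subbimodule, because $H_r$ acts by
endomorphisms of $N$, while $\eta$ is natural and $U$ is a subfunctor. It
contains the elements $X_{r+1}^a$ by definition of $U$, and it contains $T_r$
by (\ref{eq:pitchfork}). By Lemma \ref{le:bimodule}, it is all of $H_{r+1}$.
Since
$$F^{r+1}h\circ\eta_{r+1}=F^r(Fh\circ\eta)\circ\eta_r,$$
Lemma \ref{le:lowest} shows that $F^rU(N)=F^{r+1}E^{r+1}M$. In other words,
$F^rC=0$.

It follows from (b) that $F^{r+1}EC=0$. Using (A2), we obtain
$$\Hom(FEN,C)\simeq\Hom(E^{r+1}M,EC)\simeq\Hom(M,F^{r+1}EC)=0.$$
As $C$ is a quotient of $FEN$, it is zero.
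\end{proof}

We also need the dual statement. Let $\eps_2=\eps\circ E\eps F$. The transposes
$x^\vee\in\End(F)$ and $\tau^\vee\in\End(F^2)$ are characterized by
\begin{equation}
\label{eq:transpose}
\eps\circ Ex^\vee=\eps\circ xF\quad\text{and}\quad
\eps_2\circ E^2\tau^\vee=\eps_2\circ\tau F^2.
\end{equation}

\begin{prop}
\label{pr:cogeneration}
Given $L$ a simple object, the subobject
$\ker\sigma\cap\bigcap_{a\ge 0}\ker(\eps A^a)$ of $EFL$ is zero.
\end{prop}

\begin{proof}
On $\CV^\opp$, we have an adjoint pair $(F,E)$ with unit $\eps$ and counit
$\eta$. Transposition reverses both composition and the order of factors, so
$x^\vee$ and $-\tau^\vee$ give actions of the rings $H_n$ on the powers of $F$
on $\CV^\opp$. With the weights negated, this data satisfies (A1)--(A3) for
$\Gsl_2$. So, Proposition \ref{pr:generation} applies to it.

Read in $\CV$, its maps $B^a\eta$ are $\eps\circ E(x^\vee)^a=\eps A^a$, and its
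map $\sigma$ is $-\sigma'$, where
$\sigma'=\eps FE\circ E\tau^\vee E\circ EF\eta$. Finally, $\sigma'=\sigma$,
since
$$(\sigma')^\flat=\eps_2E\circ E^2\tau^\vee E\circ E^2F\eta
=\eps_2E\circ E^2F\eta\circ\tau F=E\eps\circ\tau F.\qedhere$$
\end{proof}

\subsubsection{Relation $[E,F]=h$}
\label{se:sl2}

\begin{prop}
\label{pr:rho}
The maps $\rho_{s,\lambda}$ are invertible.
\end{prop}

\begin{proof}
It is enough to evaluate on a simple object $L$. Let $l$ be its weight. Given
$j\ge 0$, put
$$U_j=\im\sigma+\sum_{a<j}\im(B^a\eta)\subset FEL,\qquad
W_j=\ker\sigma\cap\bigcap_{a<j}\ker(\eps A^a)\subset EFL.$$
By (\ref{eq:rankone}), we have $B(U_j)\subset U_{j+1}$ and
$A(W_{j+1})\subset W_j$. If $U_j=U_{j+1}$, then this subobject is $B$-stable and
contains the images of $\sigma$ and $\eta$, so it is $FEL$
(Proposition \ref{pr:generation}). If $W_j=W_{j+1}$, then this subobject is
$A$-stable and killed by $\sigma$ and $\eps$, so it is zero
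(Proposition \ref{pr:cogeneration}).

Let $p$ and $q$ be minimal such that $U_p=FEL$ and $W_q=0$. Given $j<p$, the
object $U_{j+1}/U_j$ is a non-zero quotient of $L$. Given $j<q$, the object
$W_j/W_{j+1}$ is a non-zero subobject of $L$. So, all these objects are
isomorphic to $L$, and comparing lengths we obtain isomorphisms
\begin{equation}
\label{eq:kercoker}
(B^a\eta)_{a<p}:L^{\oplus p}\iso\coker\sigma\quad\text{and}\quad
(\eps A^a)_{a<q}:\ker\sigma\iso L^{\oplus q}.
\end{equation}

Assume $p>0$. Then, $\eta$ induces an injection $L\to\coker\sigma$. On
$\ker\sigma$, equation (\ref{eq:rankone}) reads $\eta\eps=-\sigma A$, and this
map becomes zero in $\coker\sigma$. So, $\eps$ vanishes on $\ker\sigma$. This
means that $W_0=W_1$, hence $q=0$.

We have shown that $p=0$ or $q=0$. On the other hand,
$$(q-p)[L]=[\ker\sigma]-[\coker\sigma]=[EFL]-[FEL]=l[L].$$
If $l\ge 0$, then $\sigma$ is surjective and $q=l$. If $l\le 0$, then $\sigma$
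is injective and $p=-l$. In both cases, (\ref{eq:kercoker}) shows that
$\rho_{s,\lambda}$ is invertible on $L$.
\end{proof}

\subsection{The general case}
\subsubsection{Relation $[E_s,F_t]=0$}
\label{se:mixed}
Fix $s\not=t$ in $I$. We use the notation of \S \ref{se:rank1} for the index
$t$: so $E=E_t$, $F=F_t$, $x=x_t$, $\tau=\tau_{tt}$, $\sigma=\sigma_{tt}$, and
weights are computed with $\alpha_t^\vee$. We put
$$G=E_s,\quad y=x_s,\quad\varphi=\tau_{ts}:EG\to GE,\quad
\psi=\tau_{st}:GE\to EG.$$
Let $Q=Q_{ts}$ and $m=m_{ts}$, and let $\gamma\in k^\times$ be the coefficient
of $u^m$ in $Q(u,v)$. The maps $\varphi$ and $\psi$ commute with $x$ and $y$,
and both $\varphi\circ\psi$ and $\psi\circ\varphi$ are given by $Q(x,y)$.
Finally, put
$$\kappa=\sigma_{st}:GF\to FG\quad\text{and}\quad
c=\kappa^\flat=G\eps\circ\varphi F:EGF\to G.$$

Let $M$ be an object of weight $l$ and let $\pi:GM\to D$ be the cokernel of
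$c:EGFM\to GM$. The object $D$ has weight $l-m$.

\begin{lemma}
\label{le:cokernel}
We have $FD=0$.
\end{lemma}

\begin{proof}
The polynomial ring $R=\End(M)[y]$ acts on $EGFM$ and on $GM$, and $c$ commutes
with these actions. So, $R$ acts on $D$ and $R[x]$ acts on $ED$.
Given a map $w:M\to EFM$, we put $b_i=\eps A^i\circ w\in\End(M)$. We will choose
$w$ using the invertibility of $\rho_{t,\lambda}$ on $M$
(Proposition \ref{pr:rho}).

\smallskip
$\bullet\ $Assume $l>m$. Choose $w$ with $b_i=\delta_{im}$ for $0\le i\le m$.
We have
$$c\circ\psi F\circ Gw=G\eps\circ Q(x,y)F\circ Gw=\gamma\cdot\id_{GM}.$$
So, $c$ is surjective and $D=0$.

\smallskip
$\bullet\ $Assume $l\le m$ and put $d=m-l$. We choose $w$ and a polynomial
$P=\sum_ap_ax^a$ with coefficients in $\End(M)$ such that
$$\sigma\circ w=\sum_aB^a\eta\circ p_a,\quad\text{that is,}\quad
(\sigma\circ w)^\flat=P(x)\in\End(EM).$$
If $l\le 0$, we decompose the map $B^{-l}\eta$ through $\rho_{t,\lambda}$. This
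gives such a pair with $P$ monic of degree $-l$. If $l>0$, we take $P=0$ and
we choose $w$ with $\sigma\circ w=0$ and $b_i=\delta_{i,l-1}$ for $0\le i<l$.

Write
$$\frac{Q(u,v)-Q(u',v)}{u-u'}=\sum_{i=0}^{m-1}Q_i(u,v)\,u'^{\,i}.$$
The polynomial $Q_i$ has degree $m-1-i$ in $u$, with leading coefficient
$\gamma$. On $EGE$, relation (\ref{eq:braid}) reads
$$\psi E\circ G\tau\circ\varphi E-E\varphi\circ\tau G\circ E\psi=
\sum_{i=0}^{m-1}Q_i(X_3,X_2)X_1^i.$$
We evaluate it on $FM$, and compose on the right with $EGw$ and on the left
with $E\pi\circ EG\eps$. The first term becomes
$$E\pi\circ\psi\circ G(E\eps\circ\tau F\circ Ew)\circ\varphi
=E\pi\circ\psi\circ G\bigl((\sigma\circ w)^\flat\bigr)\circ\varphi
=E\pi\circ P(x)Q(x,y).$$
The second term becomes zero, since $\pi\circ G\eps\circ\varphi F=\pi\circ c=0$.
The right side becomes $E\pi\circ\sum_ib_iQ_i(x,y)$. As $E\pi$ is surjective,
the element
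$$\Theta=P(x)Q(x,y)-\sum_{i=0}^{m-1}b_iQ_i(x,y)\in R[x]$$
acts by $0$ on $ED$.

If $l\le 0$, the leading term of $\Theta$ comes from $PQ$ and is $\gamma x^d$.
If $l>0$, it comes from $Q_{l-1}$ and is $-\gamma x^d$. Applying $E^d$, we see
that $\Theta(X_1)$ acts by $0$ on $E^{d+1}D$. Since $1,X_1,\ldots,X_1^d$ are in
$\CB_{d+1}$ and $\gamma$ is invertible, Lemma \ref{le:independence} shows that
$E^{d+1}D=0$. The object $D$ has weight $-d$, so $FD=0$ by (c).
\end{proof}

\begin{lemma}
\label{le:induction}
If $\kappa$ is surjective on $FM$, then it is surjective on $M$.
\end{lemma}

\begin{proof}
Let us first check the identities
\begin{equation}
\label{eq:slides}
Fc\circ(B^a\eta)GF=\kappa\circ G(x^\vee)^a\quad\text{and}\quad
Fc\circ\sigma GF\circ E\kappa F=\kappa\circ cF\circ EG\tau^\vee.
\end{equation}
The two sides of the first one have adjoints $c\circ x^aGF$ and
$c\circ EG(x^\vee)^a$. These agree by (\ref{eq:dots}) and (\ref{eq:transpose}).
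The two sides of the second one have adjoints $c_2\circ\tau GF^2$ and
$c_2\circ E^2G\tau^\vee$, where
$$c_2=c\circ EcF=G\eps_2\circ(\varphi E\circ E\varphi)F^2:E^2GF^2\to G.$$
These agree by (\ref{eq:transpose}) and by relation (\ref{eq:braid}) on $EEG$,
which reads
$\varphi E\circ E\varphi\circ\tau G=G\tau\circ\varphi E\circ E\varphi$.

\smallskip
By Lemma \ref{le:cokernel}, the map $Fc:FE(GFM)\to FGM$ is surjective. By
Proposition \ref{pr:rho}, its source is the sum of the images of $\sigma$ and
of the maps $B^a\eta$, evaluated on $GFM$. By assumption, $E\kappa F$ is
surjective on $M$, so $\sigma GF$ and $\sigma GF\circ E\kappa F$ have the same
image. It follows now from (\ref{eq:slides}) that $Fc$ sends each of these
images into the image of $\kappa$.
\end{proof}

\begin{prop}
\label{pr:sigma}
The maps $\sigma_{st}$ are invertible for $s\not=t$.
\end{prop}

\begin{proof}
Let $M\in\CV_\lambda$. We have $F^nM=0$ for some $n$, and $\kappa$ is surjective
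on the zero object. Applying Lemma \ref{le:induction} to
$F^{n-1}M,\ldots,FM,M$ in turn, we find that $\kappa$ is surjective on $M$. Its
source and target have the same class, since $e_sf_t=f_te_s$.
\end{proof}

\subsubsection{The main theorem}

\begin{thm}[{Rouquier \cite[Theorem 5.27]{Rou1}}]
\label{th:main}
Let $\CV=\bigoplus_{\lambda\in X}\CV_\lambda$ be a $k$-linear length category.
Consider adjoint pairs $(E_s,F_s)$ of exact endofunctors of $\CV$ and morphisms
$x_s:E_s\to E_s$ and $\tau_{st}:E_sE_t\to E_tE_s$, for $s,t\in I$. Suppose that
\begin{itemize}
\item $E_s$ sends $\CV_\lambda$ to $\CV_{\lambda+\alpha_s}$ and $F_s$ sends
$\CV_\lambda$ to $\CV_{\lambda-\alpha_s}$
\item the quiver Hecke relations (\ref{eq:quadratic})--(\ref{eq:dots}) are
satisfied
\item each $E_s$ has a left adjoint isomorphic to $F_s$
\item the operators $[E_s]$ and $[F_s]$ make $\BQ\otimes K_0(\CV)$ an integrable
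representation of $\Gg$, in which $K_0(\CV_\lambda)$ has weight $\lambda$.
\end{itemize}
Then, $\CV$ is an integrable $2$-representation of $\GA(\Gg)$.
\end{thm}

\begin{proof}
The required maps are invertible by Propositions \ref{pr:rho} and
\ref{pr:sigma}, and the functors are locally nilpotent by
\S \ref{se:assumptions}.
\end{proof}

\begin{rem}
The condition on the weight of $K_0(\CV_\lambda)$ is implicit in \cite{Rou1},
and the conclusion forces $[e_s,f_s]$ to act there by
$\langle\alpha_s^\vee,\lambda\rangle$. In \cite{Rou1}, the ring $k$ is a field
and simple objects have endomorphism ring $k$. Neither condition is used above.
The proof also needs no assumption on the eigenvalues of the $x_s$'s.
\end{rem}

\end{document}
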